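# Branching-time model checking for initialized rectangular automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Initialized rectangular automata are a basic decidable class of hybrid systems. Their linear-time theory has been understood since the 1990s. For branching time, it is known that finite bisimulations fail to exist with two variables, and finite simulations with three. This rules out the usual algorithms, but does not say whether the problems are decidable.

We show that the boundary lies between two and three variables. With two variables, CTL and next-free CTL\* are decidable, and every formula has an effectively semilinear set of satisfying states. This holds for all automata with bounded invariants and all automata with drifting clocks. The proof computes the transitive closure of interval-valued piecewise affine maps on the line. With three variables, model checking is undecidable for a fixed formula of existential CTL, and so is every relation between bisimilarity and the simulation preorder.

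## 1 Introduction

Hybrid automata describe programs that interact with continuously changing quantities. In a *rectangular* automaton, invariants, guards, resets and derivatives are all constrained by intervals. The automaton is *initialized* if a variable is reset whenever its interval of rates changes. Such automata model clocks with bounded drift and serve as abstractions of more complex dynamics. Their reachability problem is decidable, and so is LTL model checking in the compact case [11, 17]. Reachability becomes undecidable if initialization is dropped, or if guards compare variables with different rates [11].

Many requirements concern the options that a system keeps open. For instance, $\mathsf{AG}\,\mathsf{EF}\,\mathsf{safe}$ says that recovery always remains possible. For timed automata such properties are decided on a finite bisimulation quotient [1]. Rectangular automata need not have one, for a reason that the next example illustrates.

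**Example 1.** Let $x$ be an exact clock and $y$ a timer with rates in $[1,2]$. From a state with $x\le1$, waiting can lead to $x=1\wedge y\ge2$ iff $y\ge 2x$, and to $x=1\wedge y\le 1$ iff $y\le x$. A formula can thus compare the two variables, although no guard can.

Now take a cycle that resets first $y$ and then $x$ to arbitrary values in $[0,1]$. A formula can demand $y\ge2x$ after the first reset and $y\le x$ after the second. Each round then at least doubles $x$, and $k$ rounds are possible iff $x\le 2^{-k}$. So existential formulas already separate infinitely many states.

To our knowledge, it has remained open whether CTL model checking, simulation and bisimilarity are decidable for initialized rectangular automata. We prove the following.

1. With two variables, model checking is decidable for a logic that contains CTL and next-free CTL\*. If resets are deterministic, it is decidable for all of CTL\* (Thm. 2). We assume a tameness condition, which holds for bounded invariants and for drifting clocks.
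2. With three variables, a fixed formula of existential CTL is undecidable on compact automata (Thm. 3).
3. For the same class, every relation between bisimilarity and the simulation preorder is undecidable (Thm. 4).
4. CTL remains undecidable with three variables if all rates are positive and all resets are to zero (Thm. 5).

In particular, on compact initialized rectangular automata, *CTL and its existential and universal fragments are decidable exactly up to dimension two*.

Sec. 2 fixes the definitions. Sec. 3 proves a result on relations over the real line, on which the procedure of Sec. 4 rests. Sec. 5 contains the undecidability results.

*Related work.* The closest results concern finite quotients; see [2, 12] for overviews. Henzinger [9] gave a two-dimensional automaton on which bisimilarity is equality. Henzinger, Henzinger and Kopke [8] obtained finite similarity quotients in dimension two, and hence decidability of universal CTL\* and of refinement. By Ex. 1, that finiteness does not extend to resets into intervals, and we do not use it. In dimension three, similarity can be equality as well [10]. Our positive result goes beyond [8] by allowing arbitrary alternation of path quantifiers. Our negative results turn the absence of quotients in [10] into undecidability.

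Interval-valued affine maps are also iterated in the reachability analysis of planar differential inclusions [3]. That analysis uses planarity to restrict the sequences of maps, and resets destroy this restriction. We bound the number of components of a reachable set instead, and then recover the set as a least invariant of fixed shape by quantifier elimination, as in [16].

Bottom-up evaluation of CTL\* through automata products is standard [4]. Felli, Montali and Winkler [7] carry it out with arithmetic formulas as satisfaction sets, and obtain termination when only finitely many formulas can arise. Here infinitely many arise. In our reductions, an imprecise step is validated on a side branch. This device was used for weighted timed automata [6], gap-order systems [14] and data-aware systems [7]. The reduction to bisimilarity uses Defender's forcing [13].

## 2 Background

A subset of $\mathbb R^n$ is *semilinear* if it is a Boolean combination of linear inequalities with rational coefficients. For finite $Q$, the notion extends componentwise to $Q\times\mathbb R^n$. By quantifier elimination, every set that is first-order definable in $(\mathbb R,+,<,1)$ is effectively semilinear. We also use the elimination of Ramsey quantifiers.

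**Proposition 1 ([5]).** *Let $\Phi\subseteq\mathbb R^n\times\mathbb R^n\times\mathbb R^m$ be semilinear. The set of all $c$ for which there are pairwise distinct $a_1,a_2,\dots$ with $(a_i,a_j,c)\in\Phi$ for all $i<j$ is effectively semilinear.*

### 2.1 Initialized Rectangular Automata

A *rectangle* is a product of intervals with rational or infinite endpoints. Each finite endpoint may be included or excluded.

**Definition 1.** An *initialized rectangular automaton* (IRA) of dimension $n$ consists of

- finitely many locations $\ell$, each with rectangles $\mathit{inv}(\ell)$ and $\mathit{flow}(\ell)\neq\emptyset$ in $\mathbb R^n$;
- finitely many edges $(\ell,\mathit{pre},J,\mathit{post},\ell')$, where the *guard* $\mathit{pre}$ and the set $\mathit{post}$ are rectangles, and $J\subseteq\{1,\dots,n\}$ is the set of *reset* variables.

The $i$-th factor of $\mathit{flow}(\ell)$ is the *rate interval* of variable $i$. A variable that an edge does not reset must have the same rate interval at both ends of the edge.

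The *cone* of $\ell$ is $C_\ell=\{df\mid d\ge0,\ f\in\mathit{flow}(\ell)\}$. It is convex and closed under addition. A *state* is a pair $(\ell,v)$ with $v\in\mathit{inv}(\ell)$. We use the usual time-abstract semantics [2, 12], which has two kinds of steps between states:

- a *delay* $(\ell,v)\to(\ell,v')$, if $v'-v\in C_\ell$;
- a *jump* $(\ell,v)\to(\ell',v')$ along an edge, if $v\in\mathit{pre}$, $v'\in\mathit{post}$, and $v'_i=v_i$ for all $i\notin J$.

Zero delays extend every finite path to an infinite one.

An IRA is *compact* if all its rectangles are. Its resets are *deterministic* if $\mathit{post}$ always fixes the values of the reset variables. It is *tame* if, in every location, a variable whose invariant is unbounded above has only nonnegative rates, and one whose invariant is unbounded below has only nonpositive rates. Automata with bounded invariants are tame. So are automata whose variables are drifting clocks, that is, have positive rates and range over $[0,\infty)$.

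### 2.2 CTL\*

A *proposition* $\mathsf p$ is a set of states that is a rectangle in each location. State formulas $\chi$ and path formulas $\psi$ are given by

$$\chi::=\mathsf p\mid\neg\chi\mid\chi\wedge\chi\mid\mathsf E\psi\qquad\qquad \psi::=\chi\mid\neg\psi\mid\psi\wedge\psi\mid\mathsf X\psi\mid\psi\,\mathsf U\,\psi .$$

They have their usual meaning over infinite paths [4], and $[\![\chi]\!]$ is the set of states that satisfy $\chi$. *Model checking* asks whether a given rational state lies in $[\![\chi]\!]$.

We write CTL° for the fragment in which $\mathsf X$ occurs only in the form $\mathsf{EX}\chi$. It contains CTL and next-free CTL\*. ECTL is the existential fragment of CTL, and ACTL consists of the negations of ECTL formulas. Simulations and bisimulations relate only states that satisfy the same propositions.

## 3 Transitive Closure on the Line

When one of two variables is reset, only one real number survives. We therefore begin with relations $R\subseteq\mathbb R^2$. We write $R(s)=\{t\mid (s,t)\in R\}$ for the *fibre* over $s$, $R(A)$ for the image of a set $A$, and $R^*$ for the reflexive-transitive closure.

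A *piece* is a bounded convex semilinear subset of $\mathbb R^2$. A convex set is *slanted* if it is one-dimensional and neither horizontal nor vertical.

**Theorem 1.** *Let $R$ be a finite union of pieces, where every slanted piece has slope $\pm1$. Then $R^*$ is effectively semilinear.*

The relation $\{(s,s/2)\mid 0<s<1\}$ shows that the condition on slopes cannot be dropped. Two-dimensional pieces are unrestricted, because their imprecision accumulates until different iterates overlap. The next lemma makes this precise.

**Lemma 1.** *Let $R$ be a finite union of pieces, none of them slanted. One can compute $N$ such that $R^*(s)$ has at most $N$ connected components for every $s\in\mathbb R$.*

*Proof.* **Step 1: three kinds of pieces.** Call a piece *thick* if the lengths of its nonempty fibres have a positive lower bound. Call it *nested* if its nonempty fibres are linearly ordered by inclusion. A *tip* with *source* $(e,\sigma)$ and *target* $(e',\sigma')$ is a piece

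$$\{(e+\sigma h,\ e'+\sigma'mh)\mid 0<h<\delta,\ m\in J\},$$

where $\sigma,\sigma'\in\{1,-1\}$ and $J$ is a bounded interval of positive length with $\inf J>0$. We call $h$ the *height* of the point $e+\sigma h$. We first cut $R$ into pieces of these three kinds.

Points and horizontal or vertical segments are nested. Let $P$ be two-dimensional, and let $a<b$ be the endpoints of its first projection. On $(a,b)$ the length of $P(s)$ is concave and not identically zero, so it is positive and continuous. Fix a small rational $\delta>0$. The parts of $P$ over $a$ and over $b$ are nested, and the part over $[a+\delta,b-\delta]$ is thick.

The two remaining parts lie over $\{e+\sigma h\mid0<h<\delta\}$, where $(e,\sigma)$ is $(a,1)$ or $(b,-1)$. If $\delta$ is small enough, then by semilinearity the endpoints of $P(e+\sigma h)$ are affine in $h$, and whether they are included does not depend on $h$. If the length of the fibre does not tend to $0$ with $h$, the part is thick. Otherwise $P(e+\sigma h)=e'+hJ$ for a number $e'$ and a bounded interval $J$ of positive length. The part is then nested if $0$ is in the closure of $J$, and a tip if it is not.

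The sources, targets and intervals $J$ of the tips do not change when $\delta$ shrinks. Let $n$ be the number of tips. Choose rationals $\lambda,\mu>1$ such that the interval $J$ of every tip lies in $[1/\mu,\mu]$ and contains two numbers with ratio $\lambda$. Use a common $\delta$ such that $(1+\mu)\delta$ is less than the distance between any two distinct points occurring in sources or targets. Then a step in one tip can be followed by a step in another only if the target of the first is the source of the second. In that case the height is multiplied by the chosen $m\in J$.

**Step 2: iterating tips.** Let $T$ be the union of the tips and $I$ an interval. We bound the number of components of $T^*(I)$ independently of $I$. Choose $k>n$ with $\lambda^{k-n}\ge\mu^n$. For a component $K$, take a shortest chain of $T$-steps from $I$ to $K$.

The image of an interval under a convex relation is an interval. So if the chain has fewer than $k$ steps, $K$ contains the whole image of $I$ under the corresponding sequence of tips. There are at most $\sum_{j<k}n^j$ such components.

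Otherwise, let the last $k$ steps use tips $P_1,\dots,P_k$ with intervals $J_1,\dots,J_k$. Let $h$ be the height before these steps, and $(e',\sigma')$ the target of $P_k$. We claim that $h\ge\delta\mu^{-k}$.

Suppose not. Then the height stays below $\delta$ for $k$ steps, whichever multipliers are chosen. Hence $K$ contains the interval $e'+\sigma'hJ_1\cdots J_k$, where the product of intervals is taken elementwise. There are $i<j\le n+1$ with $P_i=P_j$. Delete $P_i,\dots,P_{j-1}$, and let $J'$ be the product of the remaining intervals. The shorter sequence reaches every point of $e'+\sigma'hJ'$.

The interval $J'$ contains two numbers with ratio at least $\lambda^{k-n}\ge\mu^n$. Moreover, $J_1\cdots J_k\supseteq mJ'$ for some $m\in[\mu^{-n},\mu^n]$. So $J'$ meets $mJ'$, and a shorter chain reaches $K$. This contradiction proves the claim.

The height before the last step is therefore at least $\delta\mu^{-2k+1}$. The fibre of $P_k$ used in that step lies in $K$ and has length at least $(\lambda-1)\delta\mu^{-2k}$. Since the range of $R$ is bounded, this bounds the number of the remaining components.

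**Step 3: all pieces.** Let $R'$ be the union of the thick and nested pieces. The image of any set under a nested piece is an interval. Its image under a thick piece is a union of intervals, of length bounded below, within a fixed bounded set. So $R'(A)$ has a bounded number of components, uniformly in $A$. Cutting a chain after its last $R'$-step gives

$$R^*(s)=T^*\big(\{s\}\cup R'(R^*(s))\big).$$

The argument of $T^*$ is a union of boundedly many intervals, and Step 2 applies to each. All bounds were obtained effectively. ∎

*Proof (of Thm. 1).* Assume first that no piece is slanted, and take $N$ from Lem. 1. Then $t\in R^*(s)$ iff $t$ lies in every union $U$ of at most $N$ bounded intervals with $s\in U$ and $R(U)\subseteq U$. Indeed, each such $U$ contains $R^*(s)$, and $R^*(s)$ is one of them. This is a first-order condition: we quantify over the endpoints, and list the finitely many ways to include or exclude them.

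In general, let $R_0$ be the union of the slanted pieces and $R_1$ the union of the others. Each slanted piece is a map $s\mapsto\pm s+c$ on an interval. Let $D$ be a common denominator of all these endpoints and offsets $c$. The maps send the points $j/D$ and the intervals $(j/D,(j+1)/D)$ in their domains isometrically onto sets of the same form. Only finitely many such isometries exist within a bounded range. So we can compute the transitive closure of $R_0$ by saturation, as a finite union of them.

Writing $;$ for composition from left to right, we have $R^*=R_0^*;(R_1;R_0^*)^*$. A piece of $R_1;R_0^*$ arises from a piece $P$ of $R_1$ by intersecting with a horizontal strip and applying an isometry to the second coordinate. It is not slanted. Otherwise $P$ would be two-dimensional and meet the interior of the strip, and then the intersection would be two-dimensional too. So the first case applies to $R_1;R_0^*$. ∎

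## 4 Model Checking Procedure

The following is our main positive result. We prove it after establishing a normal form and two properties of a product construction.

**Theorem 2.** *Let $\mathcal H$ be a tame IRA of dimension two. For every CTL° formula $\chi$, the set $[\![\chi]\!]$ is effectively semilinear. If the resets of $\mathcal H$ are deterministic, this holds for every CTL\* formula.*

**Lemma 2.** *It suffices to prove Thm. 2 for IRAs such that*

*(a) if an edge resets exactly one variable, then $\mathit{pre}$ and $\mathit{post}$ are bounded in the other;*

*(b) every rate interval is $\{1\}$ or has positive length.*

*Proof.* We apply three transformations. Each preserves initialization and determinism of resets. Each comes with a semilinear map from old states to bisimilar new states, along which satisfaction sets can be pulled back.

First, let $M$ bound the absolute values of all finite endpoints in $\mathcal H$ and in the propositions. Call two states in the same location equivalent if, for each variable, its two values are equal, both above $M$, or both below $-M$. By tameness, a delay cannot bring such a value back into $[-M,M]$. So this equivalence is a bisimulation.

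Split each edge that retains just one variable $x$ into three. The first restricts $x$ to $[-M,M]$ in $\mathit{pre}$ and $\mathit{post}$. The second intersects $\mathit{pre}$ with $x>M$ and $\mathit{post}$ with $x=M+1$, and resets $x$ too. The third does the same for $x<-M$ and $-M-1$. The equivalence is a bisimulation between the old and the new automaton, and (a) holds.

Second, a variable with rate interval $\{0\}$ is constant until it is reset. Only its position relative to the finitely many endpoints matters. We record this position in the location and evaluate all constraints on the variable there. The variable itself gets value $0$, invariant $\{0\}$ and rate interval $[-1,1]$.

Third, as in [11], we replace $x$ by $x/k$ in each location where its rate interval is $\{k\}$. This is consistent along edges by initialization. The last two transformations preserve (a) and establish (b). ∎

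From now on $\mathcal H$ satisfies (a) and (b). Every cone $C$ is then either the *diagonal ray* $\{(d,d)\mid d\ge0\}$ or has nonempty interior.

*Regular sets.* We need an invariant on the shape of satisfaction sets. Fix a cone $C$. A line is *oblique* if it is not horizontal, not vertical, and not parallel to a nonzero vector of $C$.

All nonzero vectors of $C$ point to the same side of an oblique line, which we call its *future side*. For the ray this is clear. If $C$ has interior and contained vectors on both sides, it would contain two linearly independent such vectors. A convex combination of them would be nonzero and parallel to the line.

For an open disc $B$ centred on an oblique line $\Lambda$, let $B^+$ be its open half on the future side, and let $B^{\ge}=B^+\cup(B\cap\Lambda)$. A set is *constant on* $X$ if it contains $X$ or is disjoint from it.

**Definition 2.** A semilinear set $Z\subseteq\mathbb R^2$ is *regular* if, for every oblique line $\Lambda$ and all but finitely many $m\in\Lambda$, there is a disc $B$ centred at $m$ such that $Z$ is constant on $B^{\ge}$.

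Rectangles are regular, and so are Boolean combinations of regular sets.

**Lemma 3.** *Given finitely many regular sets, one can compute a finite partition of the plane into convex regular sets, called blocks, such that*

1. *each given set is a union of blocks;*
2. *no one-dimensional block lies on an oblique line;*
3. *if $v$ lies in a two-dimensional block and $c\in C$, then $v+\varepsilon c$ lies in that block for all small $\varepsilon>0$.*

*Proof.* The lines occurring in the descriptions of the sets divide the plane into vertices, open edges and open polygons. Merge each edge on an oblique line with the polygon on its future side. An open convex polygon together with some of its open edges is convex. Regularity of the given sets yields (1), and (2) and (3) hold by construction. For all but finitely many centres on an oblique line, a small $B^{\ge}$ lies within one block. So the blocks are regular. ∎

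*Product construction.* Let $\psi$ be a path formula with maximal state subformulas $\chi_1,\dots,\chi_m$. Suppose that the sets $[\![\chi_i]\!]$ have been computed, and are regular in each location with respect to its cone.

For each flow rectangle, consider the locations with that flow. Apply Lem. 3 to their invariants, the sets $[\![\chi_i]\!]$ there, the sets $\mathit{pre}$ of outgoing edges, and the sets $\mathit{post}$ of incoming edges. By initialization, a step without resets changes neither the cone nor the partition.

Let $\mathcal A$ be a Büchi automaton for $\psi$, read as an LTL formula over the $\chi_i$ [4]. We place the labels, which are subsets of $\{\chi_1,\dots,\chi_m\}$, on states, and acceptance on transitions.

**Definition 3.** A *node* of the product is a triple $g=(\ell,S,q)$. Here $S\subseteq\mathit{inv}(\ell)$ is a block, and $q$ is a state of $\mathcal A$ labelled with exactly those $\chi_i$ that hold on $\{\ell\}\times S$. A transition $q\to q'$ gives the following *arcs* from $(\ell,S,q)$ to $(\ell',S',q')$:

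- a delay arc, if $\ell=\ell'$;
- a jump arc for each edge from $\ell$ to $\ell'$ with $S\subseteq\mathit{pre}$ and $S'\subseteq\mathit{post}$.

A *configuration* is a pair $(g,v)$ with $v\in S$. A step along an arc is a corresponding step of $\mathcal H$ between configurations at its two ends.

An arc is *accepting* if its transition is, and *resetting* if its edge resets a variable. A path is accepting if it takes accepting arcs infinitely often. Let $W_g$ be the set of $v$ such that $(g,v)$ has an accepting path. Then $(\ell,v)\models\mathsf E\psi$ iff $v\in W_g$ for some node $g=(\ell,S,q)$ with $q$ initial.

**Lemma 4.** *Suppose that every state of $\mathcal A$ has a self-loop, or that resets are deterministic. Then the reachability relation of the product and the sets $W_g$ are effectively semilinear.*

*Proof.* **Paths without resets.** Suppose such a path uses the same delay arc twice. Since the cone is closed under addition, one step along that arc can replace both uses and everything between them. If a jump arc repeats with no delay in between, a configuration repeats, and we remove the loop. So with $t$ arcs in the product, length $t^2+2t$ suffices. Reachability without resets is therefore effectively semilinear.

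**Signals.** For a resetting arc $\tau$, the *signal* $\mathrm{sig}_\tau(v)$ is the coordinate of $v$ that $\tau$ retains, or $0$ if $\tau$ resets both. Two configurations at the ends of $\tau$ are linked by a step iff their signals agree. These signals are bounded by Lem. 2(a).

Let $\tau,\tau'$ be resetting arcs, with signal functions $p,p'$. Consider the sequences of at most $(t+1)^2$ non-resetting arcs from the target of $\tau$ to the source of $\tau'$. If $\mathcal A$ has all self-loops, keep only those sequences that start with a delay arc from a node to itself. Nothing is lost, since this delay may be zero.

Fix one such sequence, with cone $C$ and blocks $S_0,\dots,S_k$. The tuples $(v_0,\dots,v_k)$ that form a path along it are a convex semilinear set $\Pi$. Hence

$$P=\{(p(v_0),p'(v_k))\mid(v_0,\dots,v_k)\in\Pi\}$$

is a piece. We claim that *if $P$ is slanted, its slope is $\pm1$*. So let $P$ be slanted. Then $p(v_0)$ and $p'(v_k)$ are non-constant on $\Pi$, and each determines the other.

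**Case 1: $C$ has nonempty interior.** Suppose that some $v\in\Pi$ has a step with $d=v_{i+1}-v_i\ne0$. This step is a delay. Near the point $d\in C\setminus\{0\}$, the cone coincides with the plane or with a closed half-plane: if $d$ is on the boundary, then the boundary ray through $d$ belongs to $C$.

By convexity there is $u\in\Pi$ arbitrarily close to $v$ with $p(u_0)\ne p(v_0)$. The vectors $u_{i+1}-v_i$ and $v_{i+1}-u_i$ are close to $d$. Their average is the average of $d$ and $u_{i+1}-u_i$, so it lies in $C$. Hence one of the two vectors lies in $C$, and $\Pi$ contains

$$(v_0,\dots,v_i,u_{i+1},\dots,u_k)\quad\text{or}\quad(u_0,\dots,u_i,v_{i+1},\dots,v_k).$$

Either way $P$ has two distinct points on a horizontal line, a contradiction.

Thus all tuples in $\Pi$ are constant. All $S_i$ are then the same block $S$, and every constant tuple over $S$ is in $\Pi$. The block $S$ is not a point, since $p$ varies on it. We show that it lies on a horizontal or vertical line.

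With deterministic resets, this follows from $S\subseteq\mathit{post}$. With self-loops, the sequence starts with a delay within $S$, which must be zero. So no two distinct points of $S$ differ by a vector of $C$. Then $S$ is one-dimensional and not parallel to a nonzero vector of $C$, and Lem. 3(2) applies.

Both $p$ and $p'$ vary on $S$, so they are the same coordinate. The slope is $1$.

**Case 2: $C$ is the diagonal ray.** The points of a tuple in $\Pi$ lie in order on one diagonal $x-y=d$.

If $S_0=S_k$, then by convexity all $S_i$ coincide, and $P$ contains $(p(v),p'(v))$ for every $v\in S_0$. If $p=p'$, the slope is $1$. Otherwise $S_0$ is itself slanted. It is then diagonal by Lem. 3(2), and the slope is again $1$.

Let $S_0\ne S_k$, and take any tuple in $\Pi$. By convexity its points in $S_0$ form an initial part, and the next point lies beyond all points of $S_0$ on that diagonal. So we may replace the entire initial part by any one point of $S_0$ on the diagonal. This preserves $p'(v_k)$, and hence $p(v_0)$. Therefore the diagonal meets $S_0$ only in $v_0$.

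It follows that $S_0$ is not a diagonal segment and, by Lem. 3(3), not two-dimensional. By Lem. 3(2) it lies on a horizontal or vertical line, and $p$ is the coordinate that varies on it. So $p(v_0)=\pm d+c$ on $\Pi$, for a fixed sign and constant $c$. The symmetric argument for the final part gives $p'(v_k)=\pm d+c'$. The slope is $\pm1$, and the claim is proved.

**Arbitrary paths.** Translate the signal ranges of the resetting arcs into pairwise disjoint intervals. Let $R$ be the union of all pieces $P$, translated accordingly. By the claim and Thm. 1, $R^*$ is effectively semilinear. A path with resets consists of a prefix without resets, an $R$-chain of signals, and a suffix without resets. Conversely, any such data with matching signals form a path. So reachability is effectively semilinear.

Write $c\Rightarrow c'$ if some path from configuration $c$ to $c'$ uses an accepting arc. This relation is effectively semilinear too. Now $c$ has an accepting path iff there are a node $g$ and points $v_1,v_2,\dots$ with $c\to^*(g,v_i)\Rightarrow(g,v_j)$ for all $i<j$. If a point repeats, a constant sequence works, and this is a first-order condition. The case of pairwise distinct points is covered by Prop. 1. ∎

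**Lemma 5.** *If all sets $W_g$ are semilinear, then they are regular.*

*Proof.* Fix a flow rectangle with cone $C$, and consider the nodes $g$ with this flow. Let $D_g=\{w-c\mid w\in W_g,\ c\in C\}$. For a resetting arc $\tau$ from such a node to a node $g'$, let

$$Y_\tau=\{v\in\mathbb R^2\mid \mathrm{sig}_\tau(v)\in\mathrm{sig}_\tau(W_{g'})\}.$$

These sets are semilinear, and the boundary of $Y_\tau$ consists of finitely many horizontal or vertical lines. Let $\Lambda$ be oblique. All but finitely many points of $\Lambda$ are centres of a disc $B$ such that $B^\ge$ lies in one block, each $Y_\tau$ is constant on $B$, and each $D_g$ is constant on $B^+$.

Let $v\in W_g\cap B^\ge$ and $u\in B^\ge$. We show $u\in W_g$. Follow an accepting path from $(g,v)$ for as long as it stays in $B$ and resets nothing. This part stays in $B^\ge$, because delays point to the future side. Its nodes all have the same block, so its arcs can be taken from $(g,u)$ without changing $u$. If this part is infinite, we are done. Otherwise consider the next step.

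If it uses a resetting arc $\tau$, it starts in $Y_\tau$. Then $u\in Y_\tau$, so $u$ has a step along $\tau$ to a configuration with an accepting path.

Otherwise it is a delay from some $v'\in B^\ge$ to some $v''\in W_{g'}\setminus B$. The segment from $v'$ to $v''$ lies in $D_{g'}$ and meets $B^+$, so $B^+\subseteq D_{g'}$. For small $\varepsilon>0$ we have $u+\varepsilon(v''-v')\in B^+$, and therefore $u\in D_{g'}$. Thus $u$ has a step along the same delay arc into $W_{g'}$. ∎

*Proof (of Thm. 2).* We show by induction on $\chi$ that $[\![\chi]\!]$ is effectively semilinear and regular in each location. Propositions and Boolean connectives are immediate. For $\chi=\mathsf E\psi$, it suffices by Lem. 5 to show that the sets $W_g$ are effectively semilinear for some choice of $\mathcal A$. With deterministic resets, Lem. 4 applies to every $\mathcal A$. For CTL° there are two cases.

Suppose that $\psi$ has no $\mathsf X$ outside its maximal state subformulas. Add a non-accepting self-loop to every state of $\mathcal A$. Deleting the new loops from an accepting run leaves an accepting run on a stutter-equivalent word. Next-free LTL is stutter-invariant [4], so the language is unchanged, and Lem. 4 applies.

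Suppose that $\psi=\mathsf X\chi_1$. Take the automaton that reads any letter, then a letter containing $\chi_1$, and then accepts everything. For an initial node, $W_g$ consists of the points of its block that have a successor in $[\![\chi_1]\!]$. For all other nodes it is the whole block. These sets are first-order definable. ∎

## 5 Undecidability of IRA Classes

With a third variable, a value can be stored exactly while a side branch checks how it was updated. We first describe the simulated programs. In this section all propositions are sets of locations, and a *clock* is a variable with rate interval $\{1\}$.

A *scaling program* is a finite graph that operates on one real register $z$. Each edge is labelled $\mathit{skip}$, $z=1?$, or $z:=\rho z$ with $\rho\in\{2,3,\frac12,\frac13\}$. Some nodes are *accepting* and have no outgoing edges. Some are *forks*, with exactly two outgoing edges, both labelled $\mathit{skip}$: a *main* edge and a *side* edge. The *good* configurations form the least set that contains

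- all configurations at accepting nodes;
- those at non-forks that have a good successor;
- those at forks whose two successors are both good.

Let $\mathcal M$ be a two-counter machine. It is undecidable whether $\mathcal M$ halts from zero counters [15]. Put $p_1=2$ and $p_2=3$, and encode the counters as $z=2^{-c_1}3^{-c_2}$. For $Q\subseteq\{2,3\}$, let $D_Q$ be a node with loops $z:=pz$ for $p\in Q$, and with an edge $z=1?$ to an accepting node of its own. Then $(D_Q,z)$ is good iff $z$ is the reciprocal of a possibly empty product of primes from $Q$.

The control states of $\mathcal M$ become nodes, and the halting state is accepting. Instructions are translated as follows.

- An increment of $c_i$ becomes $z:=z/p_i$.
- A decrement becomes $z:=p_iz$, followed by a fork with a side edge to $D_{\{2,3\}}$.
- A zero test of $c_i$ becomes a fork with a side edge to $D_{\{p_{3-i}\}}$.

The side branches succeed exactly when the instruction is enabled. Hence the initial configuration, with $z=1$, is good iff $\mathcal M$ halts. In that case its goodness has a derivation that uses only values in $(0,1]$. We give *level* 2 to the nodes $D_Q$ and their accepting nodes, and level 3 to all others.

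**Compact automata.** We use forks and accepting locations in IRAs as well. The two edges of a fork impose no constraint and reset nothing, and their targets have the flow and invariant of the fork. Good states are defined by the three rules above, applied to jumps, and one further rule: a state with a good delay successor is good. Locations have levels $0,\dots,3$. Side edges lower the level, and all other edges preserve it.

**Lemma 6.** *From $\mathcal M$ one can construct such a compact IRA of dimension three, and a state that is good iff $\mathcal M$ halts.*

*Proof.* All invariants are $[-20,20]^3$, and all sets $\mathit{pre}$ and $\mathit{post}$ are intersected with this box. Variables are clocks unless stated otherwise.

*Testing an inequality.* Let $g=a_1u_1+a_2u_2+a_3u_3$ be a nonzero linear form in the three variables, with $a_1+a_2+a_3=0$ and $|a_i|\le3$. Number the variables so that $a_3<0$.

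A location $T(g)$ has one edge. It has guard $u_3=1$, resets $u_3$ to an arbitrary value, and leads to a fork with main successor $t_1$ and side successor $t_2$. From the fork on, $u_3$ has rate interval $[-a_2,a_1]$. The locations $t_1,t_2$ each have one edge to an accepting location, with respective guards

$$u_1=3\wedge u_3\ge2a_1\qquad\text{and}\qquad u_2=3\wedge u_3\le-2a_2 .$$

The location $t_2$ and its successor have level 0, and the others have level 1. We claim that if $(T(g),v)$ is good then $g(v)\le0$, and that the converse holds for $v\in[0,1]^3$.

During delays in $t_1$ the quantity $u_3-a_1(u_1-1)$ cannot increase. In $t_2$ the quantity $u_3+a_2(u_2-1)$ cannot decrease. So if both successors of a state at the fork are good, that state satisfies

$$a_1(u_1-1)\ \le\ u_3\ \le\ -a_2(u_2-1).\tag{1}$$

In particular, $g'=a_1(u_1-1)+a_2(u_2-1)$ is at most $0$. As $g'$ grows at rate $-a_3>0$, it was at most $0$ on entry to the fork. At that moment it equals $g(v)$, because delays in $T(g)$ preserve $g$ and the guard is $u_3=1$.

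Conversely, let $v\in[0,1]^3$ and $g(v)\le0$. Wait until $u_3=1$, and reset $u_3$ to $a_1(u_1-1)$. Then (1) holds and $u_1,u_2\le2$. Let $u_3$ run at rate $a_1$ in $t_1$ and at rate $-a_2$ in $t_2$. Both guards are reached, and all values stay within $[-12,12]$. This proves the claim.

*Simulating the program.* Each node gets one location for each assignment of the roles $x,y,w$ to the three variables. The register is $z=x-y$. An edge $\mathit{skip}$ becomes an edge without constraints or resets, and $z=1?$ becomes the guard $x=1\wedge y=0$. For $z:=\rho z$, put

$$f=(w-y)-\rho(x-y).$$

Reset $w$ to an arbitrary value in $[0,1]$, and pass two forks with side edges to $T(f)$ and $T(-f)$. Then enter the target node with the roles of $x$ and $w$ exchanged. The two forks have the level of the program edge.

Outside the tests, delays preserve all differences of variables, and hence $f$. By the claim, a derivation of goodness can pass the two forks only with $f=0$. The new register value $w-y$ is then $\rho z$. So a good state at a node represents a good configuration.

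Conversely, a derivation for the program with values in $(0,1]$ can be followed with $x=z$, $y=0$, and no delays outside the tests. The state at the initial node with $(x,y,w)=(1,0,0)$ is as required. ∎

**Theorem 3.** *There is a fixed ECTL formula for which model checking compact IRAs of dimension three is undecidable. The same holds for ACTL.*

*Proof.* Let the propositions $\mathsf L_j$, $\mathsf{fork}$ and $\mathsf{acc}$ mark level $j$, the forks and the accepting locations. For $j=0,\dots,3$ define

$$\varphi_j=\mathsf E\Big[\Big(\mathsf L_j\wedge\big(\neg\mathsf{fork}\vee\mathsf{EX}\textstyle\bigvee_{i<j}\varphi_i\big)\Big)\ \mathsf U\ (\mathsf L_j\wedge\mathsf{acc})\Big].\tag{2}$$

We show by induction on $j$ that a state of level $j$ is good iff it satisfies $\varphi_j$.

A path that witnesses $\varphi_j$ stays at level $j$. Since $\varphi_i$ implies $\mathsf L_i$, the $\mathsf{EX}$ at a fork can only be witnessed by the side edge. So all side successors along the path are good. Going backwards from its accepting state, all states of the path are good.

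Conversely, follow a derivation of goodness along delays and non-side edges. This gives a path to an accepting state. Let $s$ be a state of this path at a fork. After some delays the path leaves the fork from a state with a good side successor. The side successor of $s$ can perform the same delays, so it is good as well. By induction the path witnesses $\varphi_j$.

By Lem. 6, the formulas $\varphi_3$ and $\neg\varphi_3$ are as required. ∎

Unused variables can always be added, so Thms. 2 and 3 give the exact boundary.

**Corollary 1.** *For each of CTL, ECTL and ACTL, model checking compact IRAs of dimension $n$ is decidable iff $n\le2$.*

**Simulation and bisimilarity.** The same automata give the following result.

**Theorem 4.** *On states of compact IRAs of dimension three, every relation that contains bisimilarity and is contained in the simulation preorder is undecidable.*

*Proof.* Take two copies $\ell^+,\ell^-$ of each location of the automaton in Lem. 6. Edges that leave non-forks are copied within each sign. For a fork $\ell$ with successors $\ell_1,\ell_2$, add locations $m^{++},m^{+-},m^{-+}$ with the flow and invariant of $\ell$. Add the following edges, without constraints or resets:

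$$\ell^+\to m^{++},\,m^{+-},\,m^{-+}\qquad\ \ell^-\to m^{+-},\,m^{-+}\qquad\ m^{ab}\to\ell_1^a,\ \ell_2^b .$$

Both copies of $\ell$ carry a proposition naming $\ell$. The three new locations of a fork share a fresh proposition. Accepting locations of sign $+$ carry one additional proposition.

*If $(\ell,v)$ is good, then no state $(\ell^-,v')$ simulates $(\ell^+,v)$.* We use induction on the derivation of goodness. At accepting locations the propositions differ. Suppose the derivation uses a delay, or a jump from a non-fork. Take that step in the positive copy. Any answer lies in the negative copy of the same target location, and induction applies.

Suppose the derivation uses both edges of a fork. Move to $(m^{++},v)$. The answer lies in $m^{+-}$ or $m^{-+}$. Let $i$ be the position of its minus sign, and move to $(\ell_i^+,v)$. The answer lies in $\ell_i^-$, and induction applies again.

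*If $(\ell,v)$ is not good, then $(\ell^+,v)$ and $(\ell^-,v)$ are bisimilar.* Consider the symmetric closure of the identity together with the pairs

- $(\ell^+,v),(\ell^-,v)$, where $(\ell,v)$ is not good;
- $(m^{++},v),(m^{-+},v)$, where $(\ell_1,v)$ is not good;
- $(m^{++},v),(m^{+-},v)$, where $(\ell_2,v)$ is not good.

Failure to be good is preserved by delays and by jumps from non-forks, so these steps are matched by their copies. At a fork state that is not good, one of the two successors is not good. Hence the move to $m^{++}$ can be matched by the move to $m^{-+}$ or to $m^{+-}$. All other moves from a fork are matched by the identical move. Jumps from related intermediate states lead to identical states or to a pair of the first kind. So the relation is a bisimulation.

The two copies of the initial state are thus bisimilar if $\mathcal M$ does not halt. If it halts, the negative copy does not simulate the positive one. ∎

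**Drifting clocks with resets to zero.** Lem. 6 uses nondeterministic resets and rates of both signs. With negation in the formula, neither is needed.

**Theorem 5.** *There is a fixed CTL formula for which model checking is undecidable on IRAs with bounded invariants, two clocks, one further variable with positive rates, and only resets to zero.*

*Proof.* All invariants are $[0,20]^3$. The two clocks have roles $x,y$, recorded in the location, and the register is $z=x-y$. The third variable $w$ has rate $1$ at the nodes of the program. Forks, $\mathit{skip}$ and $z=1?$ are translated as before.

For $z:=\rho z$, put $r=1+1/\rho\le4$. An edge resets $w$ and enters a location $m_1$. An edge without resets leads on to a location $m_2$, marked $\mathsf{chk}$. In both locations $w$ has rate interval $[1,r]$, and both have the level of the program edge. From $m_2$, an edge with guard $[0,2]^3$ resets $x$ and $w$, and enters the target node with the roles of $x$ and $y$ exchanged.

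Four further edges lead from $m_2$ to sinks marked $\mathsf p_1,\dots,\mathsf p_4$, which have the flow of $m_2$ and no level. Let $\theta_i=\mathsf E[\mathsf{chk}\ \mathsf U\ \mathsf p_i]$. The table gives the guards, and the meaning of $\theta_i$ at states of $m_2$ with values in $[0,2]$. It is obtained by running $w$ at rate $1$ in the first two rows and at rate $r$ in the last two.

| $i$ | guard | $\theta_i$ holds iff |
|---|---|---|
| 1 | $x=3\wedge w\le3$ | $w\le x$ |
| 2 | $x=3\wedge w<3$ | $w<x$ |
| 3 | $y=3\wedge w\ge3r$ | $w\ge ry$ |
| 4 | $y=3\wedge w>3r$ | $w>ry$ |

So $\xi=\theta_1\wedge\neg\theta_2\wedge\theta_3\wedge\neg\theta_4$ expresses $x=w=ry$. Add the conjunct $\neg\mathsf{chk}\vee\xi$ to the left side of the until in each formula (2).

A witnessing path can now leave $m_2$ only when $x=ry$, that is, when $y=(x-y)/(r-1)=\rho z$. After the reset and the exchange of roles, the register is $\rho z$. As in Thm. 3, a state at a node of level $j$ that satisfies $\varphi_j$ therefore represents a good configuration.

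Conversely, let $z,\rho z\in(0,1]$, and enter $m_1$ with $x=z$ and $y=w=0$. Wait $\rho z$ time units with $w$ at rate $r$. Then $x=w=ry=z+\rho z\le2$. Passing through $m_2$ at once satisfies $\xi$, and leaves $x=\rho z$ and $y=0$ in the new roles. Hence the initial state with values $(1,0,0)$ satisfies $\varphi_3$ iff $\mathcal M$ halts. ∎

**Unrestricted next operators.** Thm. 2 restricts either the operator $\mathsf X$ or the resets. One of these restrictions is needed.

**Proposition 2.** *CTL\* model checking is undecidable for IRAs of dimension two with bounded invariants.*

*Proof.* Let a proposition name each location. Add the path formula $\bigwedge_\ell(\ell\to\mathsf X\neg\ell)$ to the left sides of the untils in (2). This forbids delays on witnessing paths, so the register can be the value of a single clock $x$. All invariants are $[0,20]^2$, and $z=1?$ becomes the guard $x=1$.

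To multiply by $\rho$, give $y$ the closed rate interval with endpoints $1$ and $\rho$, and reset it to an arbitrary value in $[0,1]$. Check $y=\rho x$. Then reset $x$ to an arbitrary value in $[0,1]$, check $y=x$, and reset $y$ to $0$.

Each equation has the form $y=cx$ for an endpoint $c$ of the rate interval. It is checked by two edges to sinks, as in Thm. 5. If $c$ is the upper endpoint, we require that $x=3\wedge y\ge3c$ can be reached by waiting and $x=3\wedge y>3c$ cannot. For the lower endpoint, the inequalities are reversed. Witnessing paths thus perform exact multiplications, and every multiplication within $(0,1]$ can be performed. So the initial state with $x=1$ satisfies the resulting formula iff $\mathcal M$ halts. ∎

## 6 Conclusion

For compact initialized rectangular automata, finite bisimulations are lost at dimension two, but decidability of CTL is lost only at dimension three. With two variables, every change of scale is imprecise, and the accumulated imprecision keeps satisfaction sets semilinear. With three, side branches enforce exact multiplication, and even existential CTL, simulation and bisimilarity become undecidable.

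Several questions remain for dimension two. We have not determined the complexity of model checking, nor treated automata that are not tame. Our path quantifiers range over all paths of the time-abstract system, and restricting them to time-divergent paths would need an additional argument. Finally, we do not know whether bisimilarity or the full modal $\mu$-calculus is decidable there.
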